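\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{conj}[prop]{Conjecture}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{que}[prop]{Question}
\newtheorem{expl}[prop]{Example}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\Int}{\mathrm{int}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\hvol}{\widehat{\mathrm{vol}}}
\numberwithin{equation}{section}

\title[F-signatures and local volumes]{On F-signatures and local volumes of toric singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The limit F-signature of a klt singularity is conjectured to be at least its volume density. We show that for toric pairs the two invariants agree up to a factor that depends only on the rank of the class group, and not on the dimension. For each fixed rank, we prove the conjectured inequality when no ray of the cone carries a large share of the linear relations. We also prove a sharp mean value inequality for toric F-signatures, whose equality case characterizes $\bQ$-factorial singularities. The conjecture itself remains open, even in the toric case.
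\end{abstract}

\maketitle

\section{Introduction}

Two numerical invariants measure how far a klt singularity is from being smooth. One is the local volume $\hvol(x,X,\Delta)$ of Li \cite{Li18}, which comes from K-stability. In dimension $n$ it is convenient to use the \emph{volume density}
\[
\theta(X,\Delta):=\hvol(x,X,\Delta)/n^n .
\]
The other is the F-signature $s(X_p,\Delta_p)$ of a reduction modulo $p$ \cite{HL02,BST12}. Both are equal to $1/|G|$ for the quotient of a smooth point by a finite group $G$ acting freely in codimension one. In general the following comparison is expected, see \cite{MPST19,Zhu25}.

\begin{conj}\label{conj:main}
For every complex klt singularity $x\in(X,\Delta)$, we have
\[
\liminf_{p\to\infty}s(X_p,\Delta_p)\ge\theta(X,\Delta).
\]
\end{conj}

Even the positivity of the left hand side, predicted in \cite{CRST18}, was established only recently. Liu and Pande \cite{LP26} proved it in special cases, and Ajit and Apsley \cite{AA26} proved it for all singularities of klt type. Lower bounds in terms of the local volume were obtained by Luo and Polstra \cite{LuP26} and by Trung and Truong \cite{TT26}. We are not aware of an earlier bound whose constant is independent of the dimension.

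This paper falls short of Conjecture \ref{conj:main}. We only treat toric pairs, for which the F-signature $s(X,\Delta)$ does not depend on $p$, and we do not prove the conjecture for all of them. Our first result removes the dimension from the comparison.

\begin{thm}[=Corollary \ref{cor:compare}]\label{main:compare}
Let $x\in(X,\Delta)$ be a klt toric singularity of any dimension, and let $\rho$ be the rank of $\Cl(X)$. Then
\[
e^{-\rho/2}\,\theta(X,\Delta)\le s(X,\Delta)\le\left(\frac{4\pi}{e}\right)^{\rho/2}\theta(X,\Delta).
\]
\end{thm}

The constant on the right must grow exponentially with $\rho$ (Example \ref{ex:conifold}). The proof compares both invariants with an explicit determinant, so it also computes the local volume up to a factor depending only on $\rho$.

The linear relations among the rays of the cone of $X$ form a space of dimension $\rho$. In Section \ref{ss:Gale} we assign to each ray its share $\varepsilon_j\in[0,1]$ of this space, so that $\sum_j\varepsilon_j=\rho$. For example, if $\rho=1$, $\Delta=0$ and the primitive generators satisfy the relation $\sum_j m_jv_j=0$, then $\varepsilon_j=m_j^2/\sum_i m_i^2$.

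\begin{thm}[=Theorem \ref{thm:spread}]\label{main:spread}
For every $\rho\ge1$ there is some $\varepsilon(\rho)>0$ such that Conjecture \ref{conj:main} holds, with strict inequality, for every klt toric singularity with class group of rank $\rho$ and $\max_j\varepsilon_j\le\varepsilon(\rho)$.
\end{thm}

These statements give little when $\rho$ is large compared with $n$. In that range we use a sharp inequality that holds for all convex cones. A cone $C\subseteq\bR^n$ defines a partial order by $y\le z\Leftrightarrow z-y\in C$, and we write $[0,u]=C\cap(u-C)$.

\begin{thm}[=Theorem \ref{thm:order}]\label{main:order}
Let $C\subseteq\bR^n$ be a closed convex cone that contains no line, and let $u\in\Int(C)$. If $y$ and $z$ are independent uniform random points of $[0,u]$, then $y\le z$ with probability at most $2^{-n}$. Equality holds if and only if $C$ is simplicial.
\end{thm}

For a toric pair, this says that the average F-signature of the torus invariant klt pairs $(X,\Delta')$ with $\Delta'\ge\Delta$ is at most $2^{-n}s(X,\Delta)$, with equality exactly when $X$ is $\bQ$-factorial. Such probabilities have been studied for the orthant and the Lorentz cone in the theory of random partial orders \cite{BB91}. As an application we get a bound that does not involve $\rho$.

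\begin{cor}[=Corollary \ref{cor:exponential}]\label{main:exponential}
Every $n$-dimensional klt toric singularity satisfies
\[
s(X,\Delta)\ge\left(\frac{8e}{27}\right)^n\theta(X,\Delta).
\]
\end{cor}

Here $8e/27>0.805$. The classical convolution argument of Milman and Pajor \cite{MP00} gives the base $e/4<0.68$ in this setting.

\subsection{Outline of proofs}

The rays of the cone embed the character space into $\bR^{n+\rho}$ as a subspace $L$ of codimension $\rho$. Up to a common factor, the F-signature is the volume of the section of the unit cube by $L$, and the volume density is the minimum of a family of exponential integrals over the section of the orthant by $L$. Sections of the cube are controlled by theorems of Vaaler and Ball. We bound the exponential integrals from above by the Brascamp--Lieb inequality, following the way Ball used it for simplices \cite{Bal91}, and from below by an entropy estimate on $L^\perp$. This gives Theorem \ref{main:compare}.

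When all the $\varepsilon_j$ are small, the central limit theorem on $L^\perp$ applies, and Theorem \ref{main:spread} comes down to the inequality $e^2<12$.

For Theorem \ref{main:order} we fix the midpoint of $y$ and $z$ and apply the Brunn--Minkowski inequality to the set of possible differences. This is a fibrewise symmetrization of the kind used in \cite{BLL74}. Inserting the result into the argument of Milman and Pajor gives Corollary \ref{main:exponential}.

\section{Preliminaries}

\subsection{Notation and conventions}

Let $M$ and $N$ be dual lattices of rank $n\ge1$. Lebesgue measure on $M_\bR$ is normalized so that $M$ has covolume one. Affine subspaces of $\bR^r$ carry the Euclidean measure. In both cases $|K|$ denotes the measure of a set $K$.

Let $\sigma\subseteq N_\bR$ be a strongly convex rational polyhedral cone of dimension $n$, with primitive ray generators $v_1,\dots,v_r$, and let $C=\sigma^\vee$. Let $X$ be the associated affine toric variety, with torus fixed point $x$ and invariant prime divisors $D_1,\dots,D_r$. The rank of $\Cl(X)$ is $\rho=r-n$.

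By a \emph{klt toric singularity} we mean $x\in(X,\Delta)$, where $\Delta=\sum_j(1-a_j)D_j$ with $0<a_j\le1$ rational and $K_X+\Delta$ is $\bQ$-Cartier. The last condition means that there is some $u\in M_\bQ$ with $\langle u,v_j\rangle=a_j$ for all $j$. In particular $u\in\Int(C)$.

\subsection{The two invariants}

The F-signature of a toric pair is the volume of the polytope $\{m\in M_\bR\mid 0\le\langle m,v_j\rangle\le a_j\text{ for all }j\}$, in every characteristic \cite{BST12,VK11}. Thus
\begin{equation}\label{eq:s}
s(X,\Delta)=\big|[0,u]\big|.
\end{equation}

For $\xi\in\Int(\sigma)$, the monomial valuation with weight $\xi$ has log discrepancy $\langle u,\xi\rangle$ and volume
\[
V(\xi):=\int_Ce^{-\langle m,\xi\rangle}\rd m .
\]
The normalized volume has a minimizer \cite{Blu18}, which is unique up to scaling \cite{XZ21}. It is therefore torus invariant, hence monomial, and
\begin{equation}\label{eq:theta}
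\theta(X,\Delta)=\min\{V(\xi)\mid\xi\in\Int(\sigma),\ \langle u,\xi\rangle=n\}.
\end{equation}
Formulas \eqref{eq:s} and \eqref{eq:theta} are all that we need from algebraic geometry. From now on we write $s$ and $\theta$ for these two numbers.

\subsection{The space of relations}\label{ss:Gale}

Set $\nu_j=v_j/a_j$, so that $\langle u,\nu_j\rangle=1$. Consider the injective linear map
\[
\iota\colon M_\bR\to\bR^r,\qquad m\mapsto(\langle m,\nu_1\rangle,\dots,\langle m,\nu_r\rangle),
\]
and let $L$ be its image. Then $L$ contains $\one=(1,\dots,1)=\iota(u)$, and
\[
\iota(C)=L\cap\bR^r_{\ge0},\qquad\iota([0,u])=L\cap[0,1]^r .
\]
The map $\iota$ multiplies volumes by $\sqrt\kappa$, where by the Cauchy--Binet formula
\begin{equation}\label{eq:kappa}
\kappa=\det\Big(\sum_j\nu_j\otimes\nu_j\Big)=\sum_{|I|=n}\frac{\det(v_j\mid j\in I)^2}{\prod_{j\in I}a_j^2}.
\end{equation}
Hence for any $t_1,\dots,t_r>0$ we have
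\begin{equation}\label{eq:sections}
\sqrt\kappa\, s=\big|L\cap[0,1]^r\big|,\qquad
\sqrt\kappa\, V\Big(\sum_jt_j\nu_j\Big)=\int_{L\cap\bR^r_{\ge0}}e^{-\sum_jt_jy_j}\rd y .
\end{equation}

The orthogonal complement $L^\perp$ is the space of linear relations among the $\nu_j$. Let $P\colon\bR^r\to L^\perp$ be the orthogonal projection, and put
\[
b_j=P(e_j),\qquad\varepsilon_j=\|b_j\|^2 .
\]
Since $P$ is an orthogonal projection with $P(\one)=0$, we have
\begin{equation}\label{eq:b}
\sum_jb_j=0,\qquad\sum_jb_j\otimes b_j=\mathrm{Id}_{L^\perp},\qquad\sum_j\varepsilon_j=\rho .
\end{equation}

\subsection{Results from convex geometry}

\begin{thm}[\cite{Vaa79,Bal89}]\label{thm:cube}
If $L\subseteq\bR^r$ is a linear subspace of codimension $\rho$, then $1\le\big|L\cap[-\frac12,\frac12]^r\big|\le2^{\rho/2}$.
\end{thm}

\begin{thm}[Geometric Brascamp--Lieb inequality, \cite{Bal89}]\label{thm:BL}
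Let $w_1,\dots,w_r$ be unit vectors in a Euclidean space $L$, and let $c_j>0$ satisfy $\sum_jc_j\,w_j\otimes w_j=\mathrm{Id}_L$. Then for any integrable functions $f_j\colon\bR\to\bR_{\ge0}$,
\[
\int_L\prod_jf_j(\langle y,w_j\rangle)^{c_j}\rd y\le\prod_j\Big(\int_\bR f_j\Big)^{c_j}.
\]
\end{thm}

We also use Pr\'ekopa's theorem that marginals of log-concave functions are log-concave, and the following form of the local limit theorem.

\begin{lem}\label{lem:local limit}
Let $p_1,p_2,\dots$ be log-concave probability densities on $\bR^\rho$ whose distributions converge weakly to a nondegenerate Gaussian with density $p$. Then $p_i(0)\to p(0)$.
\end{lem}

\begin{proof}
By \cite[Proposition 2]{CS10}, we have $p_i\to p$ almost everywhere. Choose a simplex that contains $0$ in its interior and has convergence at all its vertices. For large $i$ the concave function $\log p_i$ is finite on this simplex. Finite concave functions that converge on a dense subset of an open convex set converge at every point of it, and the limit is continuous \cite[Theorem 10.8]{Roc70}.
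\end{proof}

\section{Comparison in terms of the class group}

In this section we prove Theorem \ref{main:compare}, by comparing both invariants with the number $\kappa$ in \eqref{eq:kappa}.

\begin{thm}\label{thm:kappa}
For every klt toric singularity we have
\[
1\le\sqrt\kappa\,s\le2^{\rho/2}\qquad\text{and}\qquad\Big(\frac e{2\pi}\Big)^{\rho/2}\le\sqrt\kappa\,\theta\le\Big(1+\frac\rho n\Big)^{n/2}.
\]
\end{thm}

We prove the two bounds on $\theta$ separately.

\begin{lem}\label{lem:upper}
We have $\sqrt\kappa\,\theta\le(r/n)^{n/2}$.
\end{lem}

\begin{proof}
The vector $e_j-b_j$ is the orthogonal projection of $e_j$ to $L$. It is nonzero, since its inner product with $\one\in L$ is $1$. Write it as $\sqrt{c_j}\,w_j$, where $w_j$ is a unit vector and $c_j=1-\varepsilon_j>0$. Then
\[
\sum_jc_j\,w_j\otimes w_j=\mathrm{Id}_L,\qquad\sum_jc_j=n,\qquad y_j=\sqrt{c_j}\,\langle y,w_j\rangle\quad\text{for }y\in L .
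\]
Let $\xi=\sum_jc_j\nu_j$. Then $\xi\in\Int(\sigma)$ and $\langle u,\xi\rangle=n$, so $\theta\le V(\xi)$ by \eqref{eq:theta}.

Set $f_j(t)=e^{-\sqrt{c_j}\,t}$ for $t\ge0$ and $f_j(t)=0$ for $t<0$. By \eqref{eq:sections} and Theorem \ref{thm:BL},
\[
\sqrt\kappa\,V(\xi)=\int_L\prod_jf_j(\langle y,w_j\rangle)^{c_j}\rd y\le\prod_jc_j^{-c_j/2}.
\]
The function $-c\log c$ is concave and $\sum_jc_j=n$. Hence $-\sum_jc_j\log c_j\le n\log(r/n)$, and the lemma follows.
\end{proof}

\begin{lem}\label{lem:lower}
We have $\sqrt\kappa\,\theta\ge(e/2\pi)^{\rho/2}$.
\end{lem}

\begin{proof}
Let $\xi\in\Int(\sigma)$ satisfy $\langle u,\xi\rangle=n$. We can write $\xi=\sum_jt_j\nu_j$ with all $t_j>0$, and then $\sum_jt_j=n$. If $\rho=0$, then \eqref{eq:sections} and the inequality of arithmetic and geometric means give $\sqrt\kappa\,V(\xi)=\prod_jt_j^{-1}\ge1$. So assume that $\rho\ge1$.

For $z\in L^\perp$ define
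\begin{equation}\label{eq:q}
F(z)=\int_{(z+L)\cap\bR^r_{\ge0}}e^{-\sum_jt_jy_j}\rd y,\qquad q(z)=\int_{(z+L)\cap\bR^r_{\ge0}}e^{-\sum_jy_j}\rd y .
\end{equation}
Both functions are finite and log-concave. They are positive everywhere, because $\one\in L$ forces every translate of $L$ to meet the open orthant. By \eqref{eq:sections} we have $F(0)=\sqrt\kappa\,V(\xi)$.

Let $Y_1,\dots,Y_r$ be independent exponential random variables of mean $1$, and let $Z=\sum_jY_jb_j$ be the projection of $Y=(Y_1,\dots,Y_r)$ to $L^\perp$. Then $Z$ has density $q$. By \eqref{eq:b}, it has mean zero and identity covariance. The Gaussian maximizes entropy among distributions with given covariance, so
\begin{equation}\label{eq:entropy}
\bE\log q(Z)\ge-\frac\rho2\log(2\pi e).
\end{equation}

By \eqref{eq:q}, the ratio $F(Z)/q(Z)$ is the conditional expectation of $e^{\sum_j(1-t_j)Y_j}$ given $Z$. Jensen's inequality for this conditional expectation yields
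\begin{equation}\label{eq:Jensen}
\bE\log F(Z)-\bE\log q(Z)\ge\bE\sum_j(1-t_j)Y_j=r-n=\rho .
\end{equation}
Since $\log F$ is concave and $\bE Z=0$, we also have $\log F(0)\ge\bE\log F(Z)$. Combining this with \eqref{eq:entropy} and \eqref{eq:Jensen}, we get
\[
\log F(0)\ge\rho-\frac\rho2\log(2\pi e)=\frac\rho2\log\frac e{2\pi}.
\]
This holds for every $\xi$ in \eqref{eq:theta}, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kappa}]
The center $\frac12\one$ of the cube $[0,1]^r$ lies in $L$. Thus $L\cap[0,1]^r$ is a translate of $L\cap[-\frac12,\frac12]^r$, and the bounds on $s$ follow from \eqref{eq:sections} and Theorem \ref{thm:cube}. The bounds on $\theta$ are Lemmas \ref{lem:upper} and \ref{lem:lower}.
\end{proof}

\begin{cor}\label{cor:compare}
For every klt toric singularity we have
\[
e^{-\rho/2}\le\Big(1+\frac\rho n\Big)^{-n/2}\le\frac s\theta\le\Big(\frac{4\pi}e\Big)^{\rho/2}.
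\]
\end{cor}

\begin{proof}
Divide the estimates in Theorem \ref{thm:kappa}, and use $1+\rho/n\le e^{\rho/n}$.
\end{proof}

\section{Singularities with evenly spread relations}

We next prove a quantitative form of Theorem \ref{main:spread}.

\begin{thm}\label{thm:spread}
Let $\rho\ge1$ and $0<\lambda<(12/e^2)^{\rho/2}$. Then there is some $\varepsilon=\varepsilon(\rho,\lambda)>0$ such that $s\ge\lambda\theta$ for every klt toric singularity with class group of rank $\rho$ and $\max_j\varepsilon_j\le\varepsilon$. In particular, since $12>e^2$, we may take $\lambda>1$.
\end{thm}

\begin{proof}
It suffices to show that
\begin{equation}\label{eq:liminf}
\liminf\frac s\theta\ge\Big(\frac{12}{e^2}\Big)^{\rho/2}
\end{equation}
along any sequence of klt toric singularities with class group of rank $\rho$ and $\max_j\varepsilon_j\to0$. We drop the index of the sequence, and identify each $L^\perp$ isometrically with $\bR^\rho$.

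Let $U_1,\dots,U_r$ be independent and uniform on $[0,1]$, and let $Y_1,\dots,Y_r$ be independent exponential variables of mean $1$. Because $\sum_jb_j=0$, their projections to $L^\perp$ are
\[
Z'=\sum_j\Big(U_j-\frac12\Big)b_j\qquad\text{and}\qquad Z=\sum_j(Y_j-1)b_j .
\]
By \eqref{eq:b}, they have mean zero and covariances $\frac1{12}\mathrm{Id}$ and $\mathrm{Id}$ respectively. Moreover,
\[
\sum_j\|b_j\|^3\le\rho\max_j\sqrt{\varepsilon_j}\to0 .
\]
By Lyapunov's central limit theorem, $Z'$ and $Z$ converge in distribution to the centered Gaussians with these covariances.

The density of $Z'$ is the log-concave function $z\mapsto\big|(z+L)\cap[0,1]^r\big|$, and the density of $Z$ is the function $q$ in \eqref{eq:q}. Hence Lemma \ref{lem:local limit} and \eqref{eq:sections} give
\[
\sqrt\kappa\,s\to\Big(\frac{12}{2\pi}\Big)^{\rho/2},\qquad q(0)\to\Big(\frac1{2\pi}\Big)^{\rho/2}.
\]
Now take $\xi=\frac nr\sum_j\nu_j$ in \eqref{eq:theta}. As $V$ is homogeneous of degree $-n$, we obtain
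\[
\sqrt\kappa\,\theta\le\sqrt\kappa\,V(\xi)=\Big(\frac rn\Big)^nq(0)\le e^\rho q(0).
\]
The last two displays imply \eqref{eq:liminf}.
\end{proof}

\section{Order intervals}

In this section $C\subseteq\bR^n$ is any closed convex cone with nonempty interior that contains no line. For $w\in C$ we set $g(w)=\big|[0,w]\big|$. The function $g$ is homogeneous of degree $n$. Since $[0,w]+[0,w']\subseteq[0,w+w']$, the Brunn--Minkowski inequality shows that $g^{1/n}$ is concave on $C$.

\begin{thm}\label{thm:order}
For every $u\in\Int(C)$ we have
\begin{equation}\label{eq:order}
\int_{[0,u]}g(w)\rd w\le2^{-n}g(u)^2 .
\end{equation}
Equality holds if and only if $C$ is simplicial.
\end{thm}

The left hand side is the volume of $\{(y,z)\mid0\le y\le z\le u\}$, so this is Theorem \ref{main:order}. When $C=\sigma^\vee$, the interior points $w$ of $[0,u]$ parametrize the invariant klt boundaries $\Delta_w=\sum_j(1-\langle w,v_j\rangle)D_j$ with real coefficients that are larger than $\Delta$ along every $D_j$. For rational $w$ we have $g(w)=s(X,\Delta_w)$ by \eqref{eq:s}. This gives the interpretation in the introduction.

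\begin{proof}
Let $B=[0,u]$ and $T=\{(y,z)\mid0\le y\le z\le u\}$. We use the coordinates $m=\frac12(y+z)$ and $d=z-y$, whose Jacobian is $1$. Over a point $m\in B$, the fibers of $T$ and of $B\times B$ are respectively
\begin{align*}
G_m&=\{d\mid0\le d,\ \ d\le2m,\ \ d\le2(u-m)\},\\
H_m&=\{d\mid\pm d\le2m,\ \ \pm d\le2(u-m)\}.
\end{align*}
Both fibers are empty when $m\notin B$.

If $d_1,d_2\in G_m$, then $d_1-d_2\le d_1$ and $d_2-d_1\le d_2$. Therefore $G_m-G_m\subseteq H_m$, and the Brunn--Minkowski inequality gives
\begin{equation}\label{eq:fiber}
|H_m|\ge|G_m-G_m|\ge2^n|G_m| .
\end{equation}
Integrating over $m$, we get $|B|^2\ge2^n|T|$, which is \eqref{eq:order}.

If $C$ is simplicial, then after a linear change of coordinates $B$ is a cube and $T$ is a product of $n$ triangles, so equality holds.

Conversely, assume that equality holds in \eqref{eq:order}. For $m\in\Int(B)$, the sets $G_m$ and $H_m$ are convex bodies. They are fibers of convex sets, so their volumes are continuous on $\Int(B)$. Hence equality holds in \eqref{eq:fiber} for every such $m$. By the equality case of the Brunn--Minkowski inequality, $G_m=c-G_m$ for some vector $c$. Since $0\in G_m\subseteq C$, it follows that $c\in G_m$ and that $d\le c$ for all $d\in G_m$. In other words, $G_m$ has a greatest element.

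Fix $z\in\bR^n$. For $t\gg0$, the point $m=\frac12(u+z/t)$ lies in $\Int(B)$. Thus the set
\[
t(G_m-u)=\{y\mid-tu\le y,\ \ y\le z,\ \ y\le-z\}
\]
has a greatest element $c_t$. These sets increase with $t$, so the $c_t$ increase as well. For $t\ge t_0\gg0$ they therefore lie in the compact set $(c_{t_0}+C)\cap(z-C)$. Let $c_\infty$ be a limit point of $c_t$ as $t\to\infty$. Then $c_\infty\le\pm z$.

If $y\le\pm z$, then $-tu\le y$ for all large $t$, because $u\in\Int(C)$. So $y\le c_t$ for all large $t$, and hence $y\le c_\infty$. This shows that $z$ and $-z$ have an infimum. After a translation, any two vectors have an infimum, so $C$ makes $\bR^n$ a vector lattice. By Yudin's theorem, a closed cone in $\bR^n$ with this property is simplicial, see \cite[Chapter 3]{AT07}.
\end{proof}

To return to local volumes, we need a linear form adapted to $g$. For a linear form $\eta$ that is positive on $C\setminus\{0\}$, write $V(\eta)=\int_Ce^{-\eta}$ as before. If $f\ge0$ is homogeneous of degree $k$ on $C$ and $l\ge0$, then polar coordinates give
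\begin{equation}\label{eq:Gamma}
\int_Cf\,\eta^le^{-\eta}=\frac{\Gamma(n+k+l)}{\Gamma(n+k)}\int_Cfe^{-\eta}.
\end{equation}

\begin{lem}\label{lem:eta}
For every $u\in\Int(C)$ there is a linear form $\eta$, positive on $C\setminus\{0\}$, such that $\eta(u)=n$ and
\[
g(w)\le g(u)\Big(\frac{\eta(w)}n\Big)^n\qquad\text{for all }w\in C .
\]
\end{lem}

\begin{proof}
The function $n\,(g/g(u))^{1/n}$ is concave and homogeneous of degree one. So it is bounded above on $C$ by a linear form $\eta$ that agrees with it at $u$. In particular $\eta\ge0$ on $C$.

Suppose that $\eta(e)=0$ for some $0\ne e\in C$. Then $g(u+e)\le g(u)$. But $[0,u+e]$ contains the Minkowski sum of $[0,u]$ and the segment from $0$ to $e$, whose volume is larger than $g(u)$. This is a contradiction.
\end{proof}

\begin{cor}\label{cor:exponential}
For every $n$-dimensional klt toric singularity we have
\[
\theta\le s\prod_{i=0}^{n-1}\Big(1+\frac i{2n}\Big)\le\Big(\frac{27}{8e}\Big)^ns .
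\]
\end{cor}

\begin{proof}
Apply Lemma \ref{lem:eta} to $C=\sigma^\vee$, and put $V=V(\eta)$. Then $\eta\in\Int(\sigma)$ and $\theta\le V$ by \eqref{eq:theta}.

Let $\chi$ be the indicator function of $C$. Then $g=\chi*\chi$, and the left hand side of \eqref{eq:order} is $(\chi*\chi*\chi)(u)$. In particular $\int_Cge^{-\eta}=V^2$. We use Theorem \ref{thm:order} at every interior point of $C$, then Lemma \ref{lem:eta}, and then \eqref{eq:Gamma}:
\[
V^3=\int_C(\chi*\chi*\chi)e^{-\eta}\le2^{-n}\int_Cg^2e^{-\eta}\le\frac{g(u)}{(2n)^n}\int_Cg\,\eta^ne^{-\eta}=\frac{s}{(2n)^n}\cdot\frac{\Gamma(3n)}{\Gamma(2n)}\,V^2 .
\]
This is the first inequality. The second follows from
\[
\sum_{i=0}^{n-1}\log\Big(1+\frac i{2n}\Big)\le n\int_0^1\log\Big(1+\frac t2\Big)\rd t=n\log\frac{27}{8e}.\qedhere
\]
\end{proof}

\section{Examples and discussions}

The first example shows that the upper bound in Theorem \ref{main:compare} has the right order of growth.

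\begin{expl}\label{ex:conifold}
The threefold ordinary double point is toric, with $\rho=1$ and $\kappa=4$. It has $s=\frac23$ and $\theta=\frac{16}{27}$. By \eqref{eq:s}, the F-signature is multiplicative under products of toric singularities. So is the volume density, because \eqref{eq:theta} can be rewritten as
\[
\theta=\min_{\xi\in\Int(\sigma)}e^{\langle u,\xi\rangle-n}\,V(\xi).
\]
Hence the product of $\rho$ ordinary double points has class group of rank $\rho$ and $s/\theta=(9/8)^\rho$.
\end{expl}

\begin{expl}
Let $X$ be the cone over the Segre embedding of $\bP^{k-1}\times\bP^{k-1}$, where $k\ge2$. Its $2k$ rays satisfy the single relation $v_1+\dots+v_k=v_{k+1}+\dots+v_{2k}$, so $\varepsilon_j=\frac1{2k}$. More generally, let $X$ be any $\bQ$-Gorenstein toric singularity whose $r$ rays satisfy a single relation $\sum_jm_jv_j=0$ with $1\le|m_j|\le A$. Then $\varepsilon_j\le A^2/r$. So Theorem \ref{thm:spread} proves Conjecture \ref{conj:main} for $X$ as soon as $r/A^2$ exceeds an absolute constant.
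\end{expl}

It is natural to ask whether Theorem \ref{main:order} extends to longer chains.

\begin{que}\label{que:chains}
Let $y_1,\dots,y_k$ be independent uniform random points of an order interval $[0,u]$ of a cone $C\subseteq\bR^n$. Is the probability that $y_1\le\dots\le y_k$ always at most $(k!)^{-n}$?
\end{que}

Equality holds for simplicial cones, and Theorem \ref{main:order} is the case $k=2$. We do not know the answer for $k\ge3$. A positive answer would settle the toric case of the conjecture.

\begin{prop}
If Question \ref{que:chains} has a positive answer for $C=\sigma^\vee$, for all $u\in\Int(C)$ and infinitely many $k$, then Conjecture \ref{conj:main} holds for every klt toric singularity with cone $\sigma$.
\end{prop}

\begin{proof}
The assumption says that the $(k+1)$-fold convolution of $\chi$ is at most $g^k/(k!)^n$. Take $\eta$ and $V$ as in the proof of Corollary \ref{cor:exponential}. Integrating against $e^{-\eta}$ and using Lemma \ref{lem:eta} and \eqref{eq:Gamma}, we get
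\[
\Big(\frac Vs\Big)^k\le\frac{\Gamma(nk+n)}{\Gamma(n)\,(k!)^n\,n^{nk}}.
\]
By Stirling's formula, the right hand side grows at most polynomially in $k$. Taking $k$-th roots and letting $k\to\infty$ gives $\theta\le V\le s$.
\end{proof}

\begin{thebibliography}{MPST19}

\bibitem[AA26]{AA26} R. Ajit and D. Apsley, \emph{Uniform positivity of the $F$-signature and pure descent of klt singularities}, arXiv:2611.26163.

\bibitem[AT07]{AT07} C. D. Aliprantis and R. Tourky, \emph{Cones and duality}, Graduate Studies in Mathematics 84, Amer. Math. Soc., 2007.

\bibitem[Bal89]{Bal89} K. Ball, \emph{Volumes of sections of cubes and related problems}, Geometric aspects of functional analysis (1987--88), Lecture Notes in Math. 1376, Springer, 1989, 251--260.

\bibitem[Bal91]{Bal91} K. Ball, \emph{Volume ratios and a reverse isoperimetric inequality}, J. London Math. Soc. (2) \textbf{44} (1991), 351--359.

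\bibitem[BST12]{BST12} M. Blickle, K. Schwede and K. Tucker, \emph{$F$-signature of pairs and the asymptotic behavior of Frobenius splittings}, Adv. Math. \textbf{231} (2012), 3232--3258.

\bibitem[Blu18]{Blu18} H. Blum, \emph{Existence of valuations with smallest normalized volume}, Compos. Math. \textbf{154} (2018), 820--849.

\bibitem[BB91]{BB91} B. Bollob\'as and G. Brightwell, \emph{Box-spaces and random partial orders}, Trans. Amer. Math. Soc. \textbf{324} (1991), 59--72.

\bibitem[BLL74]{BLL74} H. J. Brascamp, E. H. Lieb and J. M. Luttinger, \emph{A general rearrangement inequality for multiple integrals}, J. Funct. Anal. \textbf{17} (1974), 227--237.

\bibitem[CRST18]{CRST18} J. Carvajal-Rojas, K. Schwede and K. Tucker, \emph{Fundamental groups of $F$-regular singularities via $F$-signature}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{51} (2018), 993--1016.

\bibitem[CS10]{CS10} M. Cule and R. Samworth, \emph{Theoretical properties of the log-concave maximum likelihood estimator of a multidimensional density}, Electron. J. Stat. \textbf{4} (2010), 254--270.

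\bibitem[HL02]{HL02} C. Huneke and G. J. Leuschke, \emph{Two theorems about maximal Cohen--Macaulay modules}, Math. Ann. \textbf{324} (2002), 391--404.

\bibitem[Li18]{Li18} C. Li, \emph{Minimizing normalized volumes of valuations}, Math. Z. \textbf{289} (2018), 491--513.

\bibitem[LP26]{LP26} Y. Liu and S. Pande, \emph{On positivity of the limit $F$-signature}, arXiv:2605.16636.

\bibitem[LuP26]{LuP26} H. Luo and T. Polstra, \emph{Uniform bounds of $F$-signature and effective ideal containments}, arXiv:2611.25974.

\bibitem[MPST19]{MPST19} L. Ma, T. Polstra, K. Schwede and K. Tucker, \emph{$F$-signature under birational morphisms}, Forum Math. Sigma \textbf{7} (2019), e11.

\bibitem[MP00]{MP00} V. D. Milman and A. Pajor, \emph{Entropy and asymptotic geometry of non-symmetric convex bodies}, Adv. Math. \textbf{152} (2000), 314--335.

\bibitem[Roc70]{Roc70} R. T. Rockafellar, \emph{Convex analysis}, Princeton University Press, 1970.

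\bibitem[TT26]{TT26} T. N. Trung and H. L. Truong, \emph{Normalized volumes and reduction modulo primes}, arXiv:2612.24832.

\bibitem[Vaa79]{Vaa79} J. D. Vaaler, \emph{A geometric inequality with applications to linear forms}, Pacific J. Math. \textbf{83} (1979), 543--553.

\bibitem[VK11]{VK11} M. Von Korff, \emph{$F$-signature of affine toric varieties}, arXiv:1110.0552.

\bibitem[XZ21]{XZ21} C. Xu and Z. Zhuang, \emph{Uniqueness of the minimizer of the normalized volume function}, Camb. J. Math. \textbf{9} (2021), 149--176.

\bibitem[Zhu25]{Zhu25} Z. Zhuang, \emph{Stability of klt singularities}, survey, arXiv:2307.10525.

\end{thebibliography}

\end{document}
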